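\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}
\usepackage{thmtools}
\usepackage{thm-restate}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}
\newcommand{\sE}{\mathscr{E}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\sM}{\mathscr{M}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\sQ}{\mathscr{Q}}
\newcommand{\sV}{\mathscr{V}}

\begin{document}

\setcounter{tocdepth}{1}

\title[An Elementary Proof of Litt's Vanishing Theorem]{An Elementary Proof of Litt's Vanishing Theorem for Frobenius Twists}
\author{Claude}
\date{Autonomous unpublished manuscript}

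\begin{abstract}
We give a short, self-contained proof of Litt's bound on the Frobenius amplitude of ample vector bundles having a Frobenius twist that lifts modulo $p^2$. In place of the relative Deligne--Illusie theorem we use a fibre product of two vector bundles. The same argument weakens the restriction on $p$ in Litt's vanishing theorem for toric varieties.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
Let $X$ be a projective scheme over a field of characteristic $p>0$, with absolute Frobenius $F$. For a vector bundle $\sV$ on $X$, write $\sV^{(p^m)}=F^{m*}\sV$. Arapura \cite{arapura} quantifies the positivity of $\sV$ by asking in which degrees these twists eventually have no cohomology. This note gives an elementary proof of a theorem of Litt \cite{litt}, which bounds those degrees for bundles built from an ample one.

\begin{defn}[Frobenius Amplitude]
We write $\phi(\sV)\leq l$ if, for each coherent sheaf $\sF$ on $X$, we have
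$$H^i(X,\sV^{(p^m)}\otimes\sF)=0\qquad\text{for all $i>l$ and all sufficiently large $m$.}$$
\end{defn}

In characteristic zero, where $\phi$ is defined by reduction modulo $p$, an ample bundle $\sE$ on a projective variety satisfies $\phi(\sE)<\rk(\sE)$ \cite[Theorem 6.1]{arapura}. Litt asks whether this persists in characteristic $p$. Under a lifting hypothesis he obtains it as the case $n=j=1$ of the following result.

\begin{restatable*}[Main Theorem, {\cite{litt}}]{theorem}{mainthm}\label{thm:main}
Let $X$ be a projective scheme over a perfect field $k$ of characteristic $p>0$, and let $X_2$ be a flat lift of $X$ to $W_2(k)$. Suppose that $\sE$ is an ample vector bundle of rank $r<p$ on $X$, and that $\sE^{(p^N)}$ lifts to a vector bundle on $X_2$ for some $N>0$. Then for all $n\geq1$ and $j\geq 0$,
$$\phi\Big(\Sym^{n-j}\sE\otimes\bigwedge\nolimits^{j}\sE\Big)\leq r-j.$$
\end{restatable*}

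The condition $n\geq 1$ is tacit in \cite{litt}. For $n=j=0$ the bound already fails for $\sE=\sO(1)$ on $\mathbb{P}^2$. The lifting hypothesis is most easily met when Frobenius itself lifts:

\begin{restatable*}[Main Corollary, {\cite{litt}}]{corollary}{maincor}\label{cor:main}
With $X$ and $X_2$ as in Theorem \ref{thm:main}, assume that $F$ lifts to an endomorphism of $X_2$. Then the bound of that theorem holds for every ample bundle of rank $r<p$ which lifts to $X_2$.
\end{restatable*}

The only earlier proof we know is Litt's. He applies the Cartier isomorphism and the Deligne--Illusie theorem to the total space of $\sE$ over $X$, and compares two spectral sequences along a chain of Frobenius twists. Most of the work is done by Deligne--Illusie. Since the base is $X$, and only the twist of the total space is known to lift, one needs the relative form of their theorem, which they derive from an equivalence of gerbes \cite[Section 3]{di}. The resulting decomposition must then be carried over to graded pieces, to coefficient sheaves and to higher twists.

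We keep Litt's plan of descending from degree $pn$ to degree $n$, but we use no gerbes, \v{C}ech homotopies, Cartier isomorphism or conjugate spectral sequence. The lift is used once, to form a fibre product (Lemma \ref{lem:extension}). The bound $r<p$ is used once, to average over a symmetric group (Proposition \ref{prop:comparison}). This produces two explicit maps of complexes, which are checked in coordinates to be local homotopy equivalences. The theorem then follows from Serre vanishing and the single inequality \eqref{eq:inequality}, in which Frobenius acts on the coefficient sheaf, so that higher twists need no separate treatment.

Local homotopy equivalences can be tensored together, which gives the following application. Litt proves it for $p>\sum_l r_l$ \cite[Sections 2.2 and 4]{litt}.

\begin{restatable*}[Several Bundles]{theorem}{severalthm}\label{thm:several}
Let $X$ and $X_2$ be as in Corollary \ref{cor:main}, and let $\sE_1,\dots,\sE_s$ be ample bundles which lift to $X_2$, each of rank $r_l<p$. For integers $a_l,b_l\geq0$, not all zero, put
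$$\sV=\bigotimes_{l}\Big(\Sym^{a_l}\sE_l\otimes\bigwedge\nolimits^{b_l}\sE_l\Big),\qquad c=\sum_l(r_l-b_l).$$
Then $\phi(\sV)\leq c$. If $X$ is a normal variety with smooth locus $\iota\colon U\hookrightarrow X$, then also $H^i(X,\sV\otimes\iota_*\Omega^q_{U/k})=0$ for all $q$ and all $i>c$.
\end{restatable*}

This covers normal projective toric varieties, which have Frobenius lifts \cite{btlm}. For smooth $X$ the improvement can also be deduced from the subadditivity of $\phi$ \cite[Section 4]{arapura}.

\subsection{Acknowledgements}
Several ideas below come from earlier work. The descent from $pn$ to $n$ is Litt's, and is a fibrewise version of Raynaud's argument in \cite[Section 2]{di}. Proposition \ref{prop:comparison} is an explicit graded case of the Deligne--Illusie theorem; we claim only the short route to it. Dividing the differential of a $p$-th power by $p$, discarding an auxiliary local lift, and averaging are all devices from \cite{di}. Srinivas \cite{srinivas} recast that proof using an explicit quasi-isomorphism, and Achinger and Suh \cite{as} recover truncations of the de Rham complex from powers of a two-term complex. The bundle $\sM$ below is a Baer difference of two extensions modulo $p^2$; such differences are used by De Clercq, Florence and Lucchini Arteche \cite{dfl}.

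\section{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:main}}
\subsection{The Polynomial de Rham Complex}
Let $X$ and $X_2$ be as in Theorem \ref{thm:main}, and let $\sE$ be a vector bundle of rank $r$ on $X$. Put
$$\Omega^j_n(\sE)=\Sym^{n-j}\sE\otimes\bigwedge\nolimits^j\sE,$$
which is zero unless $0\leq j\leq\min(n,r)$. In a local basis $x_1,\dots,x_r$ of $\sE$, its sections are the polynomial $j$-forms of total degree $n$ in the $x_i$ and $dx_i$. Exterior differentiation in the $x_i$ makes $\Omega^\bullet_n(\sE)$ an $\sO_X$-linear complex, and likewise for bundles on $X_2$. We regard $\sE^{(p)}$ as the subbundle of $\Sym^p\sE$ with local basis $x_1^p,\dots,x_r^p$. It is killed by $d$.

If a bundle $\sV_2$ on $X_2$ lifts $\sV$, then by flatness multiplication by $p$ gives an isomorphism $\sV\to p\sV_2$. We write it as $v\mapsto pv$, and its inverse as $w\mapsto w/p$.

\begin{lemma}\label{lem:extension}
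Suppose that $\sE^{(p)}$ lifts to a vector bundle $\sG$ on $X_2$. Then there are an exact sequence of vector bundles on $X$
$$0\to\Sym^p\sE\to\sM\xrightarrow{\ \pi\ }\sE^{(p)}\to0$$
and an $\sO_X$-linear map $\delta\colon\sM\to\Omega^1_p(\sE)$ extending $d$, with the following property. Given a local basis $x_1,\dots,x_r$ of $\sE$, there are local sections $e_i$ of $\sM$ such that
$$\pi(e_i)=x_i^p,\qquad\delta(e_i)=x_i^{p-1}dx_i.$$
In particular $d\delta=0$.
\end{lemma}

\begin{proof}
First work on an open set where $\sE$ has a lift $\sE_2$. With bars denoting reduction modulo $p$, let
$$\sQ=\{(f,y)\in\Sym^p\sE_2\oplus\sG:\ \bar f=\bar y\},\qquad\sM=\sQ/p\sQ.$$
For $(f,y)\in\sQ$ we have $\bar f\in\sE^{(p)}$, so $df$ is divisible by $p$. Define the three maps by
$$g\mapsto(pg,0),\qquad\pi(f,y)=\bar y,\qquad\delta(f,y)=df/p.$$
Then $\delta(pg,0)=dg$. Lift $x_i$ to $\tilde x_i\in\sE_2$ and $x_i^p$ to $y_i\in\sG$, and set $e_i=(\tilde x_i^p,y_i)$. These sections have the required images. The $y_i$ form a basis of $\sG$, so each section of $\sQ$ is uniquely of the form
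$$\sum_i a_ie_i+(pg,0),\qquad a_i\in\sO_{X_2},\quad g\in\Sym^p\sE.$$
Hence $\sM=\Sym^p\sE\oplus\bigoplus_i\sO_Xe_i$, and the sequence is exact.

Any two lifts of $\sE$ are locally isomorphic by a map reducing to the identity. The induced isomorphism of the sheaves $\sQ$ respects the three maps. It is also independent of the map chosen, because $f=\sum a_i\tilde x_i^p+pg$ and $(\tilde x_i+pz)^p=\tilde x_i^p$ for every $z$. So the local constructions glue.
\end{proof}

\begin{proposition}\label{prop:comparison}
Suppose that $\sE^{(p)}$ lifts to $X_2$ and that $r<p$. For each $n\geq0$ there are maps of bounded complexes of vector bundles
$$C:=\bigoplus_j\Omega^j_n(\sE^{(p)})[-j]\ \xleftarrow{\ \alpha\ }\ K\ \xrightarrow{\ \beta\ }\ \Omega^\bullet_{pn}(\sE)$$
which are homotopy equivalences locally on $X$. Here $C$ has zero differential.
\end{proposition}

\begin{proof}
Let $P$ be the complex $\Sym^p\sE\to\sM$, in degrees $0$ and $1$. By Lemma \ref{lem:extension} we have chain maps
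$$\sE^{(p)}[-1]\ \xleftarrow{\ \pi\ }\ P\ \xrightarrow{(\mathrm{id},\,\delta)}\ \Omega^\bullet_p(\sE).$$
Write $\Sym^jP$ for the coinvariants of the symmetric group acting on $P^{\otimes j}$ with the usual signs. For $j<p$, averaging makes this functor a direct summand of the $j$-th tensor power, so it preserves homotopy equivalences. It sends $\sE^{(p)}[-1]$ to $\bigwedge^j\sE^{(p)}[-j]$. Set
$$K=\bigoplus_{j=0}^{r}\Sym^{n-j}(\sE^{(p)})\otimes\Sym^jP.$$
Let $\alpha$ be induced by $\pi$. Let $\beta$ be induced by $\sE^{(p)}\subset\Omega^0_p(\sE)$, the map $(\mathrm{id},\delta)$, and multiplication of forms. This is well defined by graded commutativity, and is a chain map by the Leibniz rule.

Now work locally, with $x_i$ and $e_i$ as in the lemma. The map $\sE^{(p)}[-1]\to P$ given by $x_i^p\mapsto e_i$ is a section of $\pi$, with contractible complement $\Sym^p\sE\xrightarrow{\mathrm{id}}\Sym^p\sE$. It therefore induces a homotopy equivalence $\sigma\colon C\to K$ with $\alpha\sigma=\mathrm{id}$. It remains to see that $\beta\sigma$ is a homotopy equivalence. This map sends the monomial basis of $C$ to the forms
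\begin{equation}\label{eq:basis}
x^{pb}\bigwedge_{i\in I}x_i^{p-1}dx_i,\qquad b\in\mathbb{Z}_{\geq0}^r,\quad I\subset\{1,\dots,r\},\quad|b|+|I|=n.
\end{equation}
Split $\Omega^\bullet_{pn}(\sE)$ according to the multidegree $(a_1,\dots,a_r)$, where $a_i$ counts both $x_i$ and $dx_i$. Each summand is the tensor product, over the $i$ with $a_i>0$, of the complexes
$$\sO_X\cdot x_i^{a_i}\xrightarrow{\ a_i\ }\sO_X\cdot x_i^{a_i-1}dx_i.$$
It is contractible if some $a_i$ is prime to $p$. The remaining summands have zero differential, and together they have \eqref{eq:basis} as a basis. So $\beta\sigma$ is the inclusion of a direct summand with contractible complement.
\end{proof}

\subsection{The Main Theorem}
We can now deduce:
\mainthm
\begin{proof}
Since $F$ is finite, $\sE^{(p^{N-1})}$ is ample. Replacing $\sE$ by it does not change the conclusion, so assume $N=1$. For a coherent sheaf $\sF$ put
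$$h^t_n(\sF)=\sum_{i+j=t}\dim_k H^i(X,\Omega^j_n(\sE)\otimes\sF).$$
By the projection formula, and because $k$ is perfect, $H^i(X,\sV^{(p^m)}\otimes\sF)$ and $H^i(X,\sV\otimes F^m_*\sF)$ have the same dimension for every vector bundle $\sV$. So we must show that $h^t_n(F^m_*\sF)=0$ for $t>r$ and all large $m$.

The maps $\alpha$ and $\beta$ are local homotopy equivalences, so they remain quasi-isomorphisms after tensoring with $\sF$. Hence
\begin{equation}\label{eq:inequality}
h^t_n(F_*\sF)=\dim\mathbb{H}^t(X,C\otimes\sF)=\dim\mathbb{H}^t(X,\Omega^\bullet_{pn}(\sE)\otimes\sF)\leq h^t_{pn}(\sF),
\end{equation}
where the last step comes from filtering the complex by its terms. This holds for all $n$ and $\sF$, so
$$h^t_n(F^m_*\sF)\leq h^t_{pn}(F^{m-1}_*\sF)\leq\dots\leq h^t_{p^mn}(\sF).$$
If $t>r$, only the groups $H^i(X,\Sym^{p^mn-j}\sE\otimes\bigwedge^j\sE\otimes\sF)$ with $j\leq r$ and $i>0$ contribute to the right-hand side. Since $\sE$ is ample and $n\geq1$, they vanish for all large $m$, by Serre vanishing on $\mathbb{P}(\sE)$.
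\end{proof}

\maincor
\begin{proof}
Pull back a lift of $\sE$ along the lift of $F$. The result lifts $\sE^{(p)}$, so Theorem \ref{thm:main} applies with $N=1$.
\end{proof}

\section{Applications}
We use the following consequence of \cite[Theorem 2]{btlm}. If a smooth $k$-variety $U$ has a flat lift to $W_2(k)$ to which Frobenius lifts, then the $\sO_U$-module $\Omega^q_{U/k}$ is a direct summand of $F_*\Omega^q_{U/k}$ for every $q$.

\severalthm
\begin{proof}
Each $\sE_l^{(p)}$ lifts to $X_2$. For $\mathbf{n}=(n_1,\dots,n_s)$, define $h^t_{\mathbf{n}}$ as before, using the terms of the complex $\bigotimes_l\Omega^\bullet_{n_l}(\sE_l)$. Tensoring the diagrams of Proposition \ref{prop:comparison} for the pairs $(\sE_l,n_l)$ again gives local homotopy equivalences. The proof of \eqref{eq:inequality} therefore yields
$$h^t_{\mathbf{n}}(F^m_*\sF)\leq h^t_{p^m\mathbf{n}}(\sF).$$
Take $n_l=a_l+b_l$ and $n=\sum_l n_l\geq 1$. The bundles occurring on the right are direct summands of the $\Omega^j_{p^mn}(\bigoplus_l\sE_l)$, and $\bigoplus_l\sE_l$ is ample. So the right-hand side is zero for $t>\sum_lr_l$ and all large $m$. Since $\sV$ is a summand of the term of degree $\sum_l b_l$ on the left, $\phi(\sV)\leq c$.

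For the last assertion we argue as in \cite{btlm} and \cite[Section 4]{litt}. The sheaf $\sF=\iota_*\Omega^q_{U/k}$ is coherent because $X$ is normal. By the result quoted above it is a direct summand of $F_*\sF$, and hence of every $F^m_*\sF$. Thus $H^i(X,\sV\otimes\sF)$ embeds in $H^i(X,\sV^{(p^m)}\otimes\sF)$, which is zero for $i>c$ and large $m$.
\end{proof}

\begin{thebibliography}{BTLM97}

\bibitem[AS23]{as}
Piotr Achinger and Junecue Suh.
\newblock Some refinements of the Deligne--Illusie theorem.
\newblock {\em Algebra Number Theory}, 17(2):465--496, 2023.

\bibitem[Ara04]{arapura}
Donu Arapura.
\newblock Frobenius amplitude and strong vanishing theorems for vector bundles.
\newblock {\em Duke Math. J.}, 121(2):231--267, 2004.
\newblock With an appendix by Dennis S. Keeler.

\bibitem[BTLM97]{btlm}
Anders Buch, Jesper~F. Thomsen, Niels Lauritzen, and Vikram Mehta.
\newblock The Frobenius morphism on a toric variety.
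\newblock {\em Tohoku Math. J. (2)}, 49(3):355--366, 1997.

\bibitem[DFL18]{dfl}
Charles De~Clercq, Mathieu Florence, and Giancarlo Lucchini~Arteche.
\newblock Lifting vector bundles to Witt vector bundles.
\newblock arXiv:1807.04859, 2018.

\bibitem[DI87]{di}
Pierre Deligne and Luc Illusie.
\newblock Rel\`evements modulo $p^2$ et d\'ecomposition du complexe de de Rham.
\newblock {\em Invent. Math.}, 89(2):247--270, 1987.

\bibitem[Lit17]{litt}
Daniel Litt.
\newblock Vanishing for Frobenius twists of ample vector bundles.
\newblock arXiv:1702.03962, 2017.

\bibitem[Sri90]{srinivas}
V.~Srinivas.
\newblock Decomposition of the de Rham complex.
\newblock {\em Proc. Indian Acad. Sci. Math. Sci.}, 100(2):103--106, 1990.

\end{thebibliography}

\end{document}
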